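\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{subclaim}[theorem]{Subclaim}

\newcommand{\R}{\mathbb R}
\newcommand{\Vin}{V^{\textup{in}}}
\newcommand{\Vout}{V^{\textup{out}}}
\newcommand{\Bin}{B^{\textup{in}}}
\newcommand{\Bout}{B^{\textup{out}}}
\newcommand{\Yin}{Y^{\textup{in}}}
\newcommand{\Yout}{Y^{\textup{out}}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Solve}{\textnormal{\textsc{Solve}}}

\begin{document}

\title{Bellman-Ford in Almost-Linear Time, Without Unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Hair, Li, Li, and Zhang that single-source shortest paths in a directed graph with arbitrary real weights can be computed in $m^{1+o(1)}$ time.
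\end{abstract}

\section{Introduction}

We study shortest paths from a single source in a directed graph with $n$ vertices and $m$ edges, some of which may have negative weight. For integer weights, scaling leads to near-linear running time~\cite{BNW}. For real weights, the $O(mn)$ bound of Bellman-Ford stood until Fineman~\cite{Fin} lowered it to $\tilde O(mn^{8/9})$.\footnote{We write $\tilde O(\cdot)$ to suppress powers of $\log n$.} Further improvements within his framework appear in \cite{HJQ1,HJQ2,QT}.

A second line of work, begun by Li, Li, Rao, and Zhang~\cite{LLRZ}, repeatedly adds shortcuts until shortest paths need very few negative edges. It reached $n^{2+o(1)}$ time in \cite{LLZ,KS}, and $m^{1+o(1)}$ time in the work of Hair, Li, Li, and Zhang~\cite{HLLZ}. Most of the effort in that last paper goes into showing that shortcuts built on earlier shortcuts do not multiply.

We reprove their theorem with an algorithm that stores no shortcut edges. It keeps only a finite set of real numbers at each vertex, and one formula determines all edges from these numbers. The size of the graph is then easy to control.

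\begin{theorem}\label{thm:main}
Given a directed graph with real edge weights and a source, a Las Vegas algorithm finds either a negative cycle or shortest paths from the source. With high probability\footnote{That is, except with probability $n^{-C}$, where $C$ is any desired constant. Hidden constants may depend on $C$.} its running time is $m\cdot2^{O(\sqrt{\log m\log\log m})}=m^{1+o(1)}$.
\end{theorem}

The only results we use without proof are Dijkstra's algorithm and the fact that $p$ hyperplanes divide $\R^d$ into at most $\sum_{i\le d}\binom pi\le(p+1)^d$ open cells~\cite[Section~6.1]{Mat}.

\subsection{Graph Notation}

Let $G=(V,E)$ have weights $w$. Reals are added, subtracted, and compared at unit cost. We assume that the input has no isolated vertices and that $m$ exceeds a large constant. If negative cycles out of reach of the source should be ignored, first give weight zero to all edges out of its reach.

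A \emph{potential} $\phi:V\to\R$ is \emph{feasible} if $\phi(u)+w(u,v)\ge\phi(v)$ for every edge $(u,v)$. Given one, we can run Dijkstra's algorithm, from any initial labels, on the non-negative weights $w(u,v)+\phi(u)-\phi(v)$~\cite{Joh}. Our goal is therefore to find a feasible potential or a negative closed walk. From the latter, a negative cycle is extracted in time linear in its length.

\begin{lemma}\label{lem:preprocess}
In linear time, this task reduces to the same task on a graph with $\Theta(m)$ vertices, no parallel edges, in- and out-degrees at most $3$, and a loop of weight zero at every vertex.
\end{lemma}
\begin{proof}
Subdivide each loop of the input, keeping its weight on one half. Replace each vertex by a directed cycle of zero-weight edges, with one new vertex for each incident edge. Then add the missing loops. A feasible potential is constant on each of the new cycles, so contracting them turns either kind of answer into an answer for the input.
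\end{proof}

From here on, $G$ is this graph and $n=|V|=\Theta(m)$. The graph $G$ stays the same throughout the recursion. Whenever a step finds a negative closed walk in $G$, the whole algorithm outputs it and halts; every guarantee below has this as its implicit alternative.

\subsection{Reviewing the Algorithm of \cite{HLLZ}}

An iteration of shortcutting, as introduced in \cite{LLRZ}, has three steps. The first is a recursive form of Fineman's \emph{betweenness reduction}: sample a $1/b$ fraction of the negative edges, and reweight so that every path with few negative edges that passes through the sample is non-negative. The second runs a forward and a backward Dijkstra search from each negative edge, cut off at a common threshold. The third creates a Steiner vertex for each negative edge and joins it to the boundaries of the two searches.

It is shown in \cite{HLLZ} that the searches have total size $\tilde O(b)$ times the size of the current graph. A loss of this factor in every iteration would be far too much, so the new edges must be charged to the input graph instead. For this purpose, \cite{HLLZ} unfolds shortcuts into paths of older edges. That argument requires levels and invariants for the Steiner vertices, auxiliary edges, multi-hop searches, and a data structure that repairs the shortcuts after each reweighting.

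\subsection{Technical Overview}

We keep the three steps, but need none of the machinery for unfolding.

\paragraph{Lifts.} Each graph we build consists of copies $(v,\alpha)$ of vertices of $G$, placed at real heights $\alpha$. An edge $(u,v)$ joins $(u,\alpha)$ to $(v,\beta)$ with weight $\max\{w(u,v),\beta-\alpha\}$. Height is then automatically a feasible potential, and $O(1)$ edges per copy preserve all distances. To shortcut, we insert a copy of each search tree, at heights given by the distance labels.

\paragraph{Pruning.} A search may visit many copies of one vertex. We show that it is enough to insert the lowest of the resulting copies (Lemma~\ref{lem:prune}). Thus a search adds at most one copy per vertex of $G$ that it meets, and an iteration adds $\tilde O(nb)$ copies, however large the current graph is. This replaces the unfolding argument.

\paragraph{Choosing Thresholds by Sampling.} We choose each threshold so that both searches avoid a fresh random set of vertices, which forces them to be small. A counting argument from \cite{HLLZ} shows that such a threshold usually exists. This gives their bound on search sizes without their random partitions, matching bound, or charging scheme.

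\paragraph{Relation to Earlier Work.} Theorem~\ref{thm:betweenness} is a version of the weighted bound in \cite[Section~2]{HLLZ}, and Lemma~\ref{lem:count} is their counting argument. Measuring growth against the input graph is also their idea. The layered recursive call and the two-sided searches come from \cite{LLRZ}. Copies of vertices at shifted heights appear in \cite{LLZ}, and graphs that project edge by edge onto the input are used for integer weights in \cite{HJS}. Our lifts serve as hop reducers in the spirit of \cite{Fin,HJQ2}. The final step uses the hybrid algorithm of \cite{DI}, walks with distinct hops as in \cite{HJQ1}, and a sample that hits long walks as in \cite{QT}.

\section{Analysis of Betweenness Reduction}\label{sec:betweenness}

Set $b=2^{\lceil\sqrt{\log n\log\log n}\rceil}$. Let $N\subseteq V$ be a set of $k\ge1$ \emph{terminals}. A \emph{sample} of $N$ is the set obtained from $\lceil k/b\rceil$ independent uniform draws from $N$. It misses a given set of $t$ terminals with probability at most $(1-t/k)^{k/b}\le e^{-t/b}$.

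In this section, $D:V\times V\to\R\cup\{\infty\}$ is an arbitrary function and $\mu$ is an arbitrary probability distribution on $V$. Both are chosen before any sampling. A pair of functions $\phi^-,\phi^+:V\to\R$ \emph{fixes} a set $U\subseteq N$ if
\begin{equation}\label{eq:fix}
\phi^-(u)+D(u,r)+D(r,v)\ge\phi^+(v)
\end{equation}
for all $r\in U$ and $u,v\in V$. For a terminal $r$ and a threshold $x\in\R$, let
\[
\Vin_r(x)=\{u:\phi^-(u)+D(u,r)<x\},\qquad \Vout_r(x)=\{v:x+D(r,v)<\phi^+(v)\}.
\]
The thresholds for which both sets avoid a given $S\subseteq V$ form the interval
\[
I_r(S)=\Big\{x\in\R:\ \max_{v\in S}\big(\phi^+(v)-D(r,v)\big)\le x\le\min_{u\in S}\big(\phi^-(u)+D(u,r)\big)\Big\},
\]
where $I_r(\emptyset)=\R$. This interval is empty exactly when \eqref{eq:fix} fails for some $u,v\in S$.

\paragraph{Threshold Rule.} Given $\phi^\pm$, let $S_1=\emptyset$. For each power of two $\ell$ with $2\le\ell<2k$, form $S_\ell$ from $\ell$ fresh independent draws from $\mu$. For each $r\in N$, let $\ell_r$ be the largest $\ell$ with $I_r(S_\ell)\ne\emptyset$, and let $x_r$ be the point of $I_r(S_{\ell_r})$ closest to zero.

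\begin{theorem}\label{thm:betweenness}
Draw a sample $U$ of $N$, take any pair $\phi^\pm$ that fixes $U$ (it may depend on $U$), and then apply the threshold rule. With high probability,
\[
\sum_{r\in N}\Big(\mu\big(\Vin_r(x_r)\big)+\mu\big(\Vout_r(x_r)\big)\Big)=O(b\log^3n).
\]
\end{theorem}

We derive the theorem from the following lemma, which is proved afterwards.

\begin{lemma}\label{lem:count}
Let $S\subseteq V$ be a given set with $1\le|S|\le\ell$, and let $U$ be a sample of $N$. With high probability, for every pair $\phi^\pm$ that fixes $U$, only $O(b\ell\log n)$ terminals $r$ have $I_r(S)=\emptyset$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:betweenness}]
First condition on $\phi^\pm$. For each $r$, the sets $\Vin_r(x)$ are nested as $x$ varies, and so are the sets $\Vout_r(x)$. Hence there are at most $2k(n+1)$ such sets in total. For $\ell\ge2$, a set of measure at least $c\ln n/\ell$ avoids $S_\ell$ with probability at most $n^{-c}$. By a union bound, with high probability each of these sets that avoids $S_\ell$ has measure $O(\log n/\ell)$, for every $\ell$. (For $\ell=1$ this is trivial.) So terminal $r$ contributes $O(\log n/\ell_r)$ to the sum.

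Next we count the terminals with $\ell_r=\ell$. For the largest $\ell$ there are at most $k\le\ell$ of them. For any other $\ell$, they all have $I_r(S_{2\ell})=\emptyset$. Since $U$ is independent of $S_{2\ell}$, Lemma~\ref{lem:count} bounds their number by $O(b\ell\log n)$ with high probability. Each of the $O(\log n)$ values of $\ell$ therefore contributes $O(b\log^2n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
View the values of $\phi^-$ and $\phi^+$ on $S$ as a point of $\R^{2|S|}$. The set $R=\{r\in N:I_r(S)=\emptyset\}$ is determined by which inequalities \eqref{eq:fix}, with $r\in N$ and $u,v\in S$, hold at this point. Those with an infinite term always hold, and the others define at most $n^3$ hyperplanes. Adding a sufficiently small positive constant to $\phi^-$ moves the point off all these hyperplanes without changing which inequalities hold. So $R$ belongs to a family of at most $(n^3+1)^{2\ell}\le n^{8\ell}$ sets, one for each open cell, and this family does not depend on $U$.

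With probability at least $1-n^{8\ell}n^{-(C+8)\ell}\ge1-n^{-C}$, the sample $U$ meets every member of the family of size at least $(C+8)b\ell\ln n$. If $\phi^\pm$ fixes $U$, then $R$ is disjoint from $U$, so $R$ is smaller than this.
\end{proof}

\section{Preliminaries}

\subsection{Lifts}

A \emph{node} is a pair $z=(v,\alpha)\in V\times\R$. We call it a \emph{copy} of the vertex $\pi(z)=v$ at \emph{height} $\hgt(z)=\alpha$. For every edge $(u,v)$ of $G$, loops included, and all $\alpha,\beta\in\R$, there is an \emph{arc}
\[
(u,\alpha)\to(v,\beta)\qquad\text{of weight}\qquad\max\{w(u,v),\ \beta-\alpha\}.
\]
The arc is \emph{tight} if $\beta-\alpha\ge w(u,v)$. A \emph{lift} is a finite set $X$ of nodes containing a copy of every vertex. We regard it as a graph, with all arcs between its nodes, and write $d_X$ for its distances. When an argument of $d_X$ is a vertex of $G$, we minimize over the copies of that vertex in $X$.

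The following properties are read off from the weight formula.
\begin{enumerate}[label=(P\arabic*)]
\item\label{p:height} Height is a feasible potential on every lift. The weight of a walk of tight arcs equals its net gain in height.
\item\label{p:vertical} Between two copies of one vertex, the downward arc has weight zero and the upward arc is tight.
\item\label{p:project} The map $\pi$ sends each walk to a walk of $G$ of no greater weight.
\item\label{p:move} Let $\phi$ be a feasible potential on $X$. \emph{Moving} each node $z$ to $(\pi(z),\phi(z))$ gives a lift $X_\phi$ with $|X_\phi|\le|X|$. No arc becomes heavier, since the old weight of an arc $z\to z'$ is at least both $w(\pi(z),\pi(z'))$ and $\phi(z')-\phi(z)$.
\item\label{p:reverse} Reversing the edges of $G$ and negating all heights reverses every arc and preserves its weight.
\end{enumerate}

We store a lift as a sorted list of heights at each vertex. All our lifts will have $n^{O(1)}$ nodes. By the next lemma, Dijkstra's algorithm spends $\tilde O(1)$ time per settled node in a lift, in either direction.

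\begin{lemma}\label{lem:sparse}
Every lift $X$ has a spanning subgraph with the same distances and out-degree $O(1)$, computable in $\tilde O(|X|)$ time. The same holds with in-degree in place of out-degree.
\end{lemma}
\begin{proof}
For each node $(u,\alpha)$ and each edge $(u,v)$, use binary search to keep at most three arcs: to the copy of $v$ at height $\alpha+w(u,v)$, and to the nearest copies strictly above and strictly below that height. Because $G$ has loops, consecutive copies of a vertex stay joined in both directions.

Consider a discarded arc $(u,\alpha)\to(v,\beta)$. If $\beta>\alpha+w(u,v)$, take the kept arc to the nearest copy above and then climb. All these arcs are tight, so the total weight is $\beta-\alpha$. If $\beta<\alpha+w(u,v)$, take the kept arc to the nearest copy below and then descend, for a total of $w(u,v)$. Either way we match the weight of the discarded arc. The second statement follows by \ref{p:reverse}.
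\end{proof}

\subsection{Hops and the Recursive Problem}

For a lift $X$ and a set $N$ of $k$ terminals, form the graph $X[N]$ by adding, for each $r\in N$, an extra arc of weight zero from the lowest copy of $r$ to the highest. We call it the \emph{hop} at $r$. Hops play the role of negative edges, since they are the only arcs on which height can fail to be feasible. An \emph{$h$-hop walk} uses at most $h$ hops, counted with repetition. A hop projects to a loop, so \ref{p:project} also holds in $X[N]$. Our recursive problem is
\begin{center}
$\Solve(X,N)$: find a feasible potential on $X[N]$, or a negative closed walk in $G$.
\end{center}

This includes the original problem. Take $K=\max_e|w(e)|$, $X=V\times\{0,K\}$, and $N=V$. For each edge $(u,v)$, the arc $(u,K)\to(v,0)$ followed by the hop at $v$ is a walk to $(v,K)$ of weight $w(u,v)$. So if $\phi$ is feasible on $X[N]$, then $v\mapsto\phi(v,K)$ is feasible on $G$.

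Let $h=2^L=\Theta(b\log n)$ be a power of two, with a large enough hidden constant. The hybrid of Bellman-Ford and Dijkstra solves our problem quickly if it starts from a suitable potential.

\begin{lemma}\label{lem:finish}
Given a feasible potential $\phi$ on $X$, a deterministic algorithm performs $\Solve(X,N)$. It takes $\tilde O(h^2|X|)$ time if $k<h$. The same time bound holds with high probability if $U$ is a sample of $N$, drawn independently of $X$, and $\phi$ (which may depend on $U$) satisfies:
\begin{itemize}
\item[$(*)$] every $h$-hop walk in $X[N]$ that uses a hop at a terminal of $U$ has weight at least $\phi(z')-\phi(z)$, where $z$ is its first node and $z'$ its last.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\psi_t(z')$ be the minimum of $\phi(z)$ plus the weight of $W$, over all nodes $z$ and all $t$-hop walks $W$ from $z$ to $z'$. Then $\psi_0=\phi$. Round $t\ge1$ computes $\psi_t$ from $\psi_{t-1}$ by relaxing every hop once and running Dijkstra's algorithm in $X$. If $\psi_t=\psi_{t-1}$, this potential is feasible on $X[N]$ and we return it.

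Otherwise, pick $z'$ with $\psi_t(z')<\psi_{t-1}(z')$, and trace back a walk $W$ from some $z$ that attains $\psi_t(z')$. This takes $O(t|X|)$ time. The walk $W$ has exactly $t$ hops, is a lightest $t$-hop walk from $z$ to $z'$, and has weight less than $\phi(z')-\phi(z)$. If $W$ repeats a hop, it has a closed subwalk containing a hop. That subwalk is negative, since otherwise deleting it would show $\psi_{t-1}(z')\le\psi_t(z')$. In this case we output its projection to $G$. If $W$ repeats no hop, we go on to the next round. The algorithm thus stops by round $k+1$, and $t$ rounds take $\tilde O(t^2|X|)$ time.

For the last statement, call a walk \emph{long} if it uses $h$ distinct hops and is a lightest $h$-hop walk between its endpoints. For each ordered pair of nodes joined by a long walk, choose one such walk before drawing $U$. Except with probability $|X|^2e^{-h/b}$, every chosen walk uses a hop at a terminal of $U$. Long walks with the same endpoints have equal weight, so $(*)$ then shows that every long walk from $z$ to $z'$ has weight at least $\phi(z')-\phi(z)$. A walk $W$ traced in round $h$ therefore cannot be long, and must repeat a hop. Hence the algorithm stops by round $h$.
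\end{proof}

\section{Shortcutting Algorithm}

One iteration enlarges a lift so that two walks meeting at a terminal can be followed in succession without a hop. The number of new nodes does not depend on the size of the lift.

\begin{theorem}\label{thm:iteration}
Given a lift $X$ and a set $N$ of $k$ terminals, a randomized algorithm draws a sample $U$ of $N$ and outputs a feasible potential $\phi$ on $X$ and a lift $X'\supseteq X_\phi$ such that
\begin{enumerate}
\item\label{it:fix} $d_X(\pi(z),r)+d_X(r,\pi(z'))\ge\phi(z')-\phi(z)$ for all $z,z'\in X$ and $r\in U$,
\item\label{it:double} $d_{X'}(u,v)\le d_X(u,r)+d_X(r,v)$ for all $u,v\in V$ and $r\in N$,
\item\label{it:size} $|X'|\le|X|+2n^2$ always, and $|X'|\le|X|+O(nb\log^3n)$ with high probability.
\end{enumerate}
It calls $\Solve$ once, with at most $3|X|$ nodes and at most $\lceil k/b\rceil$ terminals. With high probability, the rest of its work takes $\tilde O(b|X|)$ time.
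\end{theorem}

The main theorem follows by iterating this, as we now show.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We implement $\Solve(X,N)$ as follows. If $k<h$, apply Lemma~\ref{lem:finish} with height as the potential. Otherwise:
\begin{enumerate}
\item Let $X_0=X$. For $i=0,1,\ldots,L$, apply Theorem~\ref{thm:iteration} to $X_i$ and $N$, obtaining a sample $U_i$, a potential $\phi_i$, and a lift $X_{i+1}$.
\item For $z\in X$, let $\bar z\in X_L$ be the node to which $z$ is moved by $\phi_0,\ldots,\phi_{L-1}$ in turn. Apply Lemma~\ref{lem:finish} to $X$ and $N$ with the potential $\phi(z)=\phi_L(\bar z)$.
\end{enumerate}
Moving makes no arc heavier, so $\phi$ is feasible on $X$. The output is therefore correct whatever the random choices are. To bound the time of step~2, we verify $(*)$.

\begin{subclaim}
A walk in $X[N]$ from a copy of $u$ to a copy of $v$ with fewer than $2^i$ hops has weight at least $d_{X_i}(u,v)$.
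\end{subclaim}
\begin{proof}
For walks without hops, and hence for $i=0$, this follows from \ref{p:move}. Otherwise delete a middle hop, say at $r$, so that both remaining parts have fewer than $2^{i-1}$ hops. By induction, the weight is at least $d_{X_{i-1}}(u,r)+d_{X_{i-1}}(r,v)$. This is at least $d_{X_i}(u,v)$ by property~\ref{it:double}.
\end{proof}

Take an $h$-hop walk from $z$ to $z'$ that uses the hop at some $r\in U_L$. The parts before and after this hop each have fewer than $h=2^L$ hops. By the subclaim and property~\ref{it:fix}, the walk has weight at least
\[
d_{X_L}(\pi(z),r)+d_{X_L}(r,\pi(z'))\ \ge\ \phi_L(\bar z')-\phi_L(\bar z)\ =\ \phi(z')-\phi(z).
\]
So $(*)$ holds for the sample $U_L$.

It remains to add up the costs. Each recursive call has at most $2k/b$ terminals, so the recursion has depth $\delta=O(\log n/\log b)$. Our choice of $b$ gives $(\log n)^{\delta}=b^{O(1)}$. Each call makes at most $L+1=O(\log n)$ further calls, so there are $b^{O(1)}$ calls in all.

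Suppose that every iteration adds at most $A\ge n$ nodes. A call with $M$ nodes then passes at most $3(M+LA)$ nodes to each child. The first call has at most $2n$ nodes, so every lift has $O(3^\delta LA)=A\cdot b^{O(1)}$ nodes. Taking $A=2n^2$ shows that lifts always have polynomial size, as promised earlier. Each high-probability bound above holds conditionally on the preceding history, so with high probability they hold in all $b^{O(1)}$ calls. We may then take $A=O(nb\log^3n)$. Every lift has $n\cdot b^{O(1)}$ nodes, and every call takes $n\cdot b^{O(1)}$ time apart from its children. The total is $n\cdot b^{O(1)}=m\cdot2^{O(\sqrt{\log m\log\log m})}$.
\end{proof}

The rest of the paper proves Theorem~\ref{thm:iteration}.

\subsection{Betweenness Reduction}

\begin{lemma}\label{lem:reduce}
Given a lift $X$ and a set $U\subseteq V$, one call $\Solve(X^*,U)$ with $|X^*|\le3|X|$ yields a feasible potential $\phi$ on $X$ with property~\ref{it:fix} of Theorem~\ref{thm:iteration}.
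\end{lemma}
\begin{proof}
Let $K$ be the difference between the largest and smallest heights in $X$. Let $X^\uparrow$ and $X^\downarrow$ be the translates of $X$ by $+K$ and $-K$ in height. Translation changes no arc weight. Put $X^*=X^\uparrow\cup X\cup X^\downarrow$, and let $\phi$ be the potential returned by $\Solve(X^*,U)$. Its restriction to $X$ is feasible.

Given $z,z'\in X$ and $r\in U$, consider the following walk in $X^*[U]$. Descend from $z$ into $X^\downarrow$, and follow a shortest walk there from a copy of $\pi(z)$ to a copy of $r$. Descend to the lowest copy of $r$ and take the hop. Descend to the start of a shortest walk in $X^\uparrow$ from a copy of $r$ to a copy of $\pi(z')$, follow it, and descend to $z'$. By \ref{p:vertical}, the total weight is $d_X(\pi(z),r)+d_X(r,\pi(z'))$. By feasibility, it is at least $\phi(z')-\phi(z)$. If one of the two distances is infinite, there is nothing to prove.
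\end{proof}

\subsection{Pruning}

\begin{lemma}\label{lem:prune}
Let $T$ be an out-tree of tight arcs with root $\rho$. Let $Y$ consist of the lowest copy in $T$ of each vertex of $\pi(T)$. In $\tilde O(|T|)$ time we can either find a negative closed walk in $G$, or certify that $\rho\in Y$ and that $\rho$ reaches all of $Y$ by tight arcs within $Y$.
\end{lemma}
\begin{proof}
For $y\in Y\setminus\{\rho\}$, let $p(y)$ be its parent in $T$, and let $q(y)$ be the copy of $\pi(p(y))$ in $Y$. Lowering the tail of a tight arc keeps it tight, so $q(y)\to y$ is tight. If the pointers $q$ contain no cycle, then following them from any node of $Y$ leads to a node of $Y$ without a pointer. That node must be $\rho$, and we are done.

Otherwise, let $Z\subseteq Y$ be a cycle of pointers. It projects to a closed walk in $G$ of weight
\[
\sum_{y\in Z}w\big(\pi(p(y)),\pi(y)\big)\le\sum_{y\in Z}\big(\hgt(y)-\hgt(p(y))\big)=\sum_{y\in Z}\big(\hgt(q(y))-\hgt(p(y))\big).
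\]
The inequality uses tightness, and the equality holds because $q$ permutes $Z$. No term of the last sum is positive. Since $T$ has no cycle, $q(y)\ne p(y)$ for some $y\in Z$, and that term is negative.
\end{proof}

\subsection{Forward and Backward Searches}

Let $\phi$ be a feasible potential on a lift $X$, and suppose that the two subgraphs of Lemma~\ref{lem:sparse} have been built. For a vertex $r$ and any threshold $x_r\in\R$, define the node $\rho_r=(r,x_r)$ and the sets
\[
\Bout_r=\{z\in X:x_r+d_X(r,z)<\phi(z)\},\qquad \Bin_r=\{z\in X:\phi(z)+d_X(z,r)<x_r\}.
\]

\begin{lemma}\label{lem:search}
In $\tilde O(1+|\Bout_r|)$ time we can compute a set $\Yout_r\ni\rho_r$, consisting of one copy of each vertex of $\pi(\Bout_r)\cup\{r\}$, such that every lift $X'\supseteq X_\phi\cup\Yout_r$ satisfies
\[
d_{X'}(\rho_r,v)\le d_X(r,v)\qquad\text{for all }v\in V.
\]
Likewise, with $\Bin_r$ in place of $\Bout_r$, we can compute a set $\Yin_r\ni\rho_r$ such that every lift $X'\supseteq X_\phi\cup\Yin_r$ satisfies $d_{X'}(u,\rho_r)\le d_X(u,r)$ for all $u\in V$.
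\end{lemma}
\begin{proof}
The second statement follows from the first by \ref{p:reverse}, after also negating $\phi$ and $x_r$. For the first, write $a(z)=x_r+d_X(r,z)$. By \ref{p:vertical}, $d_X(r,\cdot)$ is the distance from the highest copy $z_0$ of $r$ in $X$. In particular, $a(z_0)=x_r$.

Dijkstra's algorithm from $z_0$, run with the potential $\phi$, settles nodes in order of $a(z)-\phi(z)$. We stop it as soon as this key is non-negative. In $\tilde O(1+|\Bout_r|)$ time, this gives $\Bout_r$ together with a shortest-path tree on it. Map each $z\in\Bout_r$ to the node $(\pi(z),a(z))$. A tree arc $z\to z'$ has weight $a(z')-a(z)\ge w(\pi(z),\pi(z'))$, so its image is tight. The image of the tree thus has a spanning out-tree $T$ of tight arcs rooted at $\rho_r$. (If $\Bout_r$ is empty, let $T=\{\rho_r\}$.) Let $\Yout_r$ be the result of pruning $T$ by Lemma~\ref{lem:prune}. By \ref{p:height}, each node $(u,\alpha)\in\Yout_r$ is reached from $\rho_r$ within $\Yout_r$ by a walk of weight $\alpha-x_r$.

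Now let $d_X(r,v)$ be finite, and let $z_0,z_1,\ldots,z_t$ be a walk in $X$ that attains it. If $z_t\in\Bout_r$, then $\Yout_r$ has a copy of $v$ at height at most $a(z_t)$. We reach that copy with weight at most $a(z_t)-x_r=d_X(r,v)$, as required.

Otherwise, let $z_j$ be the first node of the walk outside $\Bout_r$. There is a node $(u,\alpha)\in\Yout_r$ such that $(u,\pi(z_j))\in E$ and
\[
\alpha+w(u,\pi(z_j))\le a(z_j).
\]
Indeed, for $j=0$ take $\rho_r$, and for $j>0$ take the copy of $\pi(z_{j-1})$, whose height is at most $a(z_{j-1})$. Also $\phi(z_j)\le a(z_j)$, because $z_j\notin\Bout_r$. Hence the arc from $(u,\alpha)$ to the moved node $(\pi(z_j),\phi(z_j))\in X_\phi$ has weight
\[
\max\{w(u,\pi(z_j)),\ \phi(z_j)-\alpha\}\le a(z_j)-\alpha.
\]
So we reach this node from $\rho_r$ with weight at most $a(z_j)-x_r=d_X(r,z_j)$. From there, follow the moved walk $z_j,\ldots,z_t$ in $X_\phi$. By \ref{p:move}, the total weight is at most $d_X(r,v)$.
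\end{proof}

\subsection{Proof of Theorem~\ref{thm:iteration}}

\paragraph{Step 1: Betweenness Reduction.} Draw a sample $U$ of $N$ and compute $\phi$ by Lemma~\ref{lem:reduce}. This is the only recursive call, and it gives property~\ref{it:fix}.

\paragraph{Step 2: Thresholds.} Let $D(u,v)=d_X(u,v)$, and let $\phi^-(v)$ and $\phi^+(v)$ be the minimum and maximum of $\phi$ over the copies of $v$ in $X$. Property~\ref{it:fix} says precisely that $\phi^\pm$ fixes $U$. Apply the threshold rule of Section~\ref{sec:betweenness} with the distribution
\[
\mu(v)=\frac1{2n}+\frac{|X\cap\pi^{-1}(v)|}{2|X|}.
\]
The function $D$ is never tabulated. For each $\ell$, we run Dijkstra's algorithm in $X$ with initial label $\phi^-(u)$ on all copies of each $u\in S_\ell$. This gives the right endpoints of all intervals $I_r(S_\ell)$. A backward run with labels $-\phi^+(v)$ gives the negatives of the left endpoints. The step takes $\tilde O(|X|)$ time.

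\paragraph{Step 3: Shortcutting.} Apply Lemma~\ref{lem:search} to every $r\in N$ with its threshold $x_r$, and output
\[
X'=X_\phi\cup\bigcup_{r\in N}\big(\Yin_r\cup\Yout_r\big).
\]
Property~\ref{it:double} holds because $d_{X'}(u,v)\le d_{X'}(u,\rho_r)+d_{X'}(\rho_r,v)\le d_X(u,r)+d_X(r,v)$.

\paragraph{Number of Nodes Added.} Each of the $2k$ added sets has at most $n$ nodes, so $|X'|\le|X|+2n^2$ always. If $z\in\Bout_r$, then
\[
x_r+D(r,\pi(z))\le x_r+d_X(r,z)<\phi(z)\le\phi^+(\pi(z)).
\]
Thus $\pi(\Bout_r)\subseteq\Vout_r(x_r)$, and symmetrically $\pi(\Bin_r)\subseteq\Vin_r(x_r)$. By the choice of $\mu$, any set $S\subseteq V$ has at most $2n\,\mu(S)$ vertices, and these have at most $2|X|\,\mu(S)$ copies in $X$. Since $D$ and $\mu$ depend only on $X$, Theorem~\ref{thm:betweenness} applies. With high probability, it gives
\[
\sum_{r\in N}\big(|\Yin_r|+|\Yout_r|\big)\le2k+O(nb\log^3n)
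\qquad\text{and}\qquad
\sum_{r\in N}\big(|\Bin_r|+|\Bout_r|\big)=O(|X|\,b\log^3n).
\]
The first bound completes property~\ref{it:size}. Since $k\le n\le|X|$, the second shows that Step~3 takes $\tilde O(b|X|)$ time. \qed

\end{document}
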